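\documentclass{amsart}
\usepackage{fullpage}
\usepackage{enumitem,amssymb}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal C}
\newcommand{\Pal}{\mathcal P}

\title{A short proof that surplus coloring graphs are complete invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 05C15; Secondary: 05C60}
\keywords{coloring graphs, reconfiguration, graph invariants}

\begin{document}

\begin{abstract}
The coloring graph $\C_k(G)$ records the proper $k$-colorings of a graph $G$ and the single-vertex recolorings between them. Asgarli, Krehbiel, and Levinson proved that if $k>\chi(G)$, then $\C_k(G)\cong\C_{k'}(G')$ forces $G\cong G'$ and $k=k'$, with no assumption on $G'$ or $k'$. Most of their argument is spent on the case $k'=\chi(G')$. We give a short, self-contained proof of the full theorem that does not separate this case from the others. By following squares and one closed walk through the isomorphism, we turn every $k$-coloring of $G$ into a $k'$-coloring of $G'$. The two graphs have equally many colorings, so every $k'$-coloring of $G'$ arises in this way, and the theorem follows.
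\end{abstract}

\maketitle

\section{Introduction}

A graph invariant is \emph{complete} if it separates every pair of nonisomorphic graphs. The chromatic polynomial $\pi_G(k)$, the number of proper $k$-colorings of $G$, is far from complete: it cannot tell apart two trees of the same order. One obtains a finer invariant by remembering which colorings are close to one another. The \emph{$k$-coloring graph} $\C_k(G)$ has one vertex for each proper $k$-coloring of the \emph{base graph} $G$, and it has an edge wherever one coloring is obtained from another by recoloring a single vertex.

How much $\C_k(G)$ reveals depends on how $k$ compares with the chromatic number $\chi(G)$. Below $\chi(G)$ there are no colorings. At $k=\chi(G)$ the base graph can be lost; for example, every connected bipartite graph with an edge has two isolated vertices as its $2$-coloring graph. When $k>\chi(G)$, we follow \cite{AKL25} and call $\C_k(G)$ a \emph{surplus coloring graph}. Asgarli, Krehbiel, Levinson, and Russell \cite{AKLR25} conjectured that a graph is determined by its coloring graphs, and Hogan, Scott, Tamitegama, and Tan \cite{HSTT24} confirmed this using a single value $k>5|V(G)|^2$. Asgarli, Krehbiel, and Levinson then proved that one surplus color is enough, even in comparison with arbitrary coloring graphs. We give a simpler proof of their theorem.

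\begin{theorem}[{\cite[Theorem 1.1]{AKL25}}]\label{thm:main}
Let $G$ be a graph and let $k>\chi(G)$. If a graph $G'$ and a positive integer $k'$ satisfy $\C_k(G)\cong\C_{k'}(G')$, then $G\cong G'$ and $k=k'$.
\end{theorem}

Earlier work divides the theorem into two statements:
\begin{enumerate}[label=(\alph*)]
\item the conclusion holds when $k'>\chi(G')$;
\item the case $k'=\chi(G')$ does not occur.
\end{enumerate}
Statement (a) was obtained independently in \cite{AKL25} and by Berthe, Brosse, Hearn, van den Heuvel, Hoppenot, and Pierron \cite{BBH25}, whose proof is short. The difficulty lies in (b), for which the only earlier proof we know is that of \cite{AKL25}. It uses three algorithms to recognize special vertices of the coloring graph, recover their color classes, and propagate consistent labels through an auxiliary graph.

Our proof treats (a) and (b) together. We fix an isomorphism of coloring graphs and one coloring of $G$ that is optimal on every component. The squares at this coloring locate a copy of each component of $G$ inside $G'$. Rotating two color classes through three colors then shows that each copy has $k$ colors at its disposal. Recoloring the copies independently produces $\pi_G(k)$ colorings of $G'$, which must be all of them. This leaves no room in $G'$ for an additional vertex, edge, or color.

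\begin{remark}
The outline owes much to \cite{AKL25}. Link colorings, the induced copies of the components, the $6$-cycles of cubes, the palettes, and the transfer of colorings from $G$ to $G'$ all appear there (Definition 4.1, Lemmas 4.6 and 4.21, Corollary 4.26, and Lemma 4.27, respectively). Reading vertices from triangles and edges from missing squares goes back to \cite{HSTT24}, and we use this test in the form given in \cite{BBH25}.

Three changes shorten the proof. First, one additivity identity (Lemma~\ref{lem:add}) handles both the recoloring of a color class and the interaction between components. Second, a $6$-cycle of cubes is analyzed by tracking the color of a single vertex (Lemma~\ref{lem:hexagon}), and this is needed only for cycles through the chosen coloring. Third, we count all colorings, where \cite{AKL25} counts link vertices. Consequently, no vertex or partition has to be recognized in an unlabeled graph, and no labels have to be propagated. The first step rests on the familiar square property of Cartesian products \cite{HIK11}, and the second is in the spirit of the winding arguments for $3$-colorings in \cite{CHJ11}. We do not assume any result from these sources.
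\end{remark}

Coloring graphs belong to the wider subject of reconfiguration, surveyed in \cite{Nis18}. The problem of deciding which graphs occur as coloring graphs, or as their induced subgraphs, is studied in \cite{BFH16,ABFR18}. Reconstruction has also been considered for Kempe recoloring and independent sets \cite{BBH25}, and for Bell coloring graphs, in which the color classes are unlabeled \cite{AKM25,Hea26}.

\medskip
\textbf{Structure of the paper.} Section~\ref{sec:def} fixes notation, and Section~\ref{sec:proof} contains the proof in four steps. We establish additivity in Section~\ref{sub:add}, find the copies of the components in Section~\ref{sub:copy}, and construct their palettes in Section~\ref{sub:palette}. The count in Section~\ref{sub:count} proves Theorem~\ref{thm:main}.

\section{Definitions and Notation}\label{sec:def}

Graphs are finite and simple, and base graphs have at least one vertex. A \emph{$k$-coloring} of $G$ is always a proper coloring $V(G)\to[k]=\{1,\dots,k\}$, and we identify it with the corresponding vertex of $\C_k(G)$. We write $\alpha[S\to c]$ for the function that equals $c$ on $S$ and agrees with $\alpha$ elsewhere, omitting braces when $S=\{v\}$. Since colors are integers, colorings can be added and subtracted pointwise. If $\beta$ and $\gamma$ differ from $\alpha$ on disjoint sets, then $\beta+\gamma-\alpha$ is the result of making both sets of changes to $\alpha$.

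For $X\subseteq V(G)$, a coloring is \emph{$X$-reachable} from $\alpha$ if it is joined to $\alpha$ by a walk in $\C_k(G)$, possibly of length zero, that recolors only vertices of $X$.

Let $H$ be a connected component of $G$. Its \emph{color classes} at $\alpha$ are the nonempty sets of the form $\alpha^{-1}(a)\cap V(H)$. A color $c\in[k]$ is \emph{free on $H$} at $\alpha$ if no vertex of $H$ has color $c$. In that case, for every independent set $I\subseteq V(H)$, the function $\alpha[I\to c]$ is a coloring, and it is $I$-reachable from $\alpha$ by recoloring the vertices of $I$ one at a time.

For $k>\chi(G)$, a \emph{link coloring} is a $k$-coloring that uses exactly $\chi(H)$ colors on each component $H$. At a link coloring, $k-\chi(H)\ge1$ colors are free on $H$. Moreover, any two color classes of $H$ are joined by an edge, since otherwise they could be merged.

\section{A Surplus Coloring Graph Determines Its Base Graph and Its Number of Colors}\label{sec:proof}

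The following hypothesis is in force throughout this section.

\begin{hypothesis}\label{hyp}
We have $k>\chi(G)$, and $\alpha\mapsto\alpha'$ is an isomorphism from $\C_k(G)$ onto $\C_{k'}(G')$.
\end{hypothesis}

\subsection{The isomorphism respects independent recolorings}\label{sub:add}

The first lemma holds in every coloring graph, and we will apply it on both sides of the isomorphism.

\begin{lemma}\label{lem:square}
Let $\beta=\alpha[u\to a]$ and $\gamma=\alpha[v\to b]$ be distinct neighbors of $\alpha$ in a coloring graph.
\begin{enumerate}
\item\label{item:triangle} The colorings $\beta$ and $\gamma$ are adjacent if and only if $u=v$.
\item\label{item:square} Suppose $u\ne v$. If $uv$ is an edge and $a=b$, then $\alpha$ is the only common neighbor of $\beta$ and $\gamma$. Otherwise they have exactly one more, namely $\beta+\gamma-\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
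The colorings $\beta$ and $\gamma$ differ exactly on $\{u,v\}$, which gives \eqref{item:triangle}. If $u\ne v$, a walk of length two from $\beta$ to $\gamma$ must correct one of the two disagreements at each step. Its middle vertex is therefore $\alpha$ or $\beta+\gamma-\alpha$. The latter function agrees with $\beta$ or with $\gamma$ on every edge other than $uv$, so it is improper exactly when $uv$ is an edge and $a=b$.
\end{proof}

\begin{lemma}\label{lem:add}
Let $X,Y\subseteq V(G)$ be disjoint sets with no edges between them. If $\beta$ is $X$-reachable and $\gamma$ is $Y$-reachable from $\alpha$, then $\beta+\gamma-\alpha$ is a coloring of $G$, and
\[
(\beta+\gamma-\alpha)'=\beta'+\gamma'-\alpha'.
\]
\end{lemma}

\begin{proof}
Take walks $\alpha=\beta_0,\dots,\beta_s=\beta$ and $\alpha=\gamma_0,\dots,\gamma_t=\gamma$ that recolor only vertices of $X$ and of $Y$, respectively. Each $\delta_{i,j}=\beta_i+\gamma_j-\alpha$ is a coloring, because no edge meets both $X$ and $Y$. For $i\in[s]$ and $j\in[t]$, the colorings $\delta_{i-1,j-1}$, $\delta_{i,j-1}$, $\delta_{i,j}$, $\delta_{i-1,j}$ form an induced $4$-cycle. So do their images, and Lemma~\ref{lem:square} in $\C_{k'}(G')$ gives
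\[
\delta'_{i,j}-\delta'_{i,j-1}-\delta'_{i-1,j}+\delta'_{i-1,j-1}=0.
\]
The sum over $i$ and $j$ telescopes to $\delta'_{s,t}-\beta'-\gamma'+\alpha'=0$.
\end{proof}

\subsection{A free color locates a copy of a component}\label{sub:copy}

Fix a coloring $\alpha$ of $G$. By Lemma~\ref{lem:square}\eqref{item:triangle}, two edges of $\C_k(G)$ at $\alpha$ recolor the same vertex of $G$ if and only if their images recolor the same vertex of $G'$. Hence there is an injection $\phi_\alpha$, from the set of vertices of $G$ that can be recolored at $\alpha$ into $V(G')$, such that each edge at $\alpha$ recoloring $v$ is sent to an edge at $\alpha'$ recoloring $\phi_\alpha(v)$.

\begin{lemma}\label{lem:copy}
Suppose that $c$ is free on a component $H$ at $\alpha$. Then $\phi_\alpha$ maps $H$ isomorphically onto an induced subgraph of $G'$. Moreover, there is a color $c'\in[k']$ such that, for every independent set $I\subseteq V(H)$,
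\begin{equation}\label{eq:class}
\bigl(\alpha[I\to c]\bigr)'=\alpha'[\phi_\alpha(I)\to c'].
\end{equation}
\end{lemma}

\begin{proof}
For $v\in V(H)$, write $(\alpha[v\to c])'=\alpha'[\phi_\alpha(v)\to c_v]$. An isomorphism preserves the number of common neighbors of two vertices. Thus, for distinct $u,v\in V(H)$, Lemma~\ref{lem:square}\eqref{item:square} applied on both sides gives
\[
uv\in E(G)\quad\Longleftrightarrow\quad \phi_\alpha(u)\phi_\alpha(v)\in E(G')\ \text{ and }\ c_u=c_v.
\]
Since $H$ is connected, all the colors $c_v$ equal a single color $c'$. The equivalence now says that $\phi_\alpha$ preserves both edges and nonedges of $H$. Equation~\eqref{eq:class} holds for $|I|\le1$, and it follows in general by induction, using Lemma~\ref{lem:add} with $X=\{v\}$ and $Y=I\setminus\{v\}$ for some $v\in I$.
\end{proof}

We call $c'$ the \emph{partner} of $c$ (for $H$, at $\alpha$). Since $\alpha\mapsto\alpha'$ is injective, the cases $I=\{v\}$ of \eqref{eq:class} show that $\alpha'$ does not use $c'$ on $\phi_\alpha(H)$, and that distinct free colors have distinct partners.

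\subsection{Each copy has a palette of \texorpdfstring{$k$}{k} colors}\label{sub:palette}

The copy $\phi_\alpha(H)$ could, in principle, move within $G'$ as $\alpha$ changes. The next lemma provides the control that we need.

\begin{lemma}\label{lem:hexagon}
Let $\alpha$ be a link coloring, and let $A$ and $B$ be distinct color classes of a component $H$. Then $\alpha'$ has a constant value $p$ on $\phi_\alpha(A)$. Moreover, there is a coloring $\beta$, which is $V(H)$-reachable from $\alpha$, such that $\beta'$ equals $p$ on $\phi_\alpha(B)$ and agrees with $\alpha'$ outside $\phi_\alpha(A\cup B)$.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be the colors of $A$ and $B$, and let $c$ be free on $H$. Define colorings $\alpha_0=\alpha,\alpha_1,\dots,\alpha_5$, with indices modulo $6$, that agree with $\alpha$ outside $A\cup B$ and give $(A,B)$ the colors
\[
(a,b),\quad(c,b),\quad(c,a),\quad(b,a),\quad(b,c),\quad(a,c),
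\]
respectively; see Figure~\ref{fig:hexagon}. At $\alpha_i$, exactly one of $a,b,c$ is free on $H$; let $p_i$ be its partner at $\alpha_i$. One of $\alpha_{i-1},\alpha_{i+1}$ is obtained from $\alpha_i$ by giving this free color to $A$, and the other by giving it to $B$.

Let $S_i\subseteq V(G')$ be the set on which $\alpha'_i$ and $\alpha'_{i+1}$ differ. By Lemma~\ref{lem:copy} at $\alpha_i$, the sets $S_{i-1}$ and $S_i$ are $\phi_{\alpha_i}(A)$ and $\phi_{\alpha_i}(B)$ in some order. They are therefore nonempty, disjoint, and joined by an edge. The same lemma gives $\alpha'_{i-1}=\alpha'_i[S_{i-1}\to p_i]$ and $\alpha'_{i+1}=\alpha'_i[S_i\to p_i]$. As this holds for every $i$,
\begin{equation}\label{eq:step}
\text{from $\alpha'_i$ to $\alpha'_{i+1}$, every vertex of $S_i$ changes its color from $p_{i+1}$ to $p_i$.}
\end{equation}
In particular, $p_i\neq p_{i+1}$. Also $p_{i-1}\ne p_{i+1}$, since these are the colors that $\alpha'_i$ gives to $S_{i-1}$ and $S_i$, which are joined by an edge. Thus $p_i=p_j$ is possible only when $j=i$ or $j=i+3$.

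Now take $x\in S_i$, and let $j$ be the first index in the list $i+1,\dots,i+6$ with $x\in S_j$. The color of $x$ does not change between $\alpha'_{i+1}$ and $\alpha'_j$, so $p_i=p_{j+1}$ by \eqref{eq:step}. Hence $j=i-1$ or $j=i+2$, and the former is impossible because $S_{i-1}\cap S_i=\emptyset$. We have shown that $S_i\subseteq S_{i+2}$ for every $i$. It follows that $S_1\subseteq S_3\subseteq S_5\subseteq S_1$, so $S_1=S_5=\phi_\alpha(B)$.

By \eqref{eq:step}, $\alpha'$ has the constant value $p=p_1$ on $S_0=\phi_\alpha(A)$. The coloring $\beta=\alpha_2$ is $V(H)$-reachable from $\alpha$ and satisfies $\beta'=\alpha'[S_0\to p_0][S_1\to p_1]$, as required.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=Latex,font=\small]
\node (g0) at (90:1.6) {$\alpha_0$};
\node (g1) at (30:1.6) {$\alpha_1$};
\node (g2) at (-30:1.6) {$\alpha_2$};
\node (g3) at (-90:1.6) {$\alpha_3$};
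\node (g4) at (-150:1.6) {$\alpha_4$};
\node (g5) at (150:1.6) {$\alpha_5$};
\node at (0,0) {$\C_k(G)$};
\draw[->] (g0) -- node[auto] {$A\colon a\to c$} (g1);
\draw[->] (g1) -- node[right] {$B\colon b\to a$} (g2);
\draw[->] (g2) -- node[auto] {$A\colon c\to b$} (g3);
\draw[->] (g3) -- node[auto] {$B\colon a\to c$} (g4);
\draw[->] (g4) -- node[left] {$A\colon b\to a$} (g5);
\draw[->] (g5) -- node[auto] {$B\colon c\to b$} (g0);
\begin{scope}[xshift=7.6cm]
\node (h0) at (90:1.6) {$\alpha'_0$};
\node (h1) at (30:1.6) {$\alpha'_1$};
\node (h2) at (-30:1.6) {$\alpha'_2$};
\node (h3) at (-90:1.6) {$\alpha'_3$};
\node (h4) at (-150:1.6) {$\alpha'_4$};
\node (h5) at (150:1.6) {$\alpha'_5$};
\node at (0,0) {$\C_{k'}(G')$};
\draw[->] (h0) -- node[auto] {$S_0\colon p_1\to p_0$} (h1);
\draw[->] (h1) -- node[right] {$S_1\colon p_2\to p_1$} (h2);
\draw[->] (h2) -- node[auto] {$S_2\colon p_3\to p_2$} (h3);
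\draw[->] (h3) -- node[auto] {$S_3\colon p_4\to p_3$} (h4);
\draw[->] (h4) -- node[left] {$S_4\colon p_5\to p_4$} (h5);
\draw[->] (h5) -- node[auto] {$S_5\colon p_0\to p_5$} (h0);
\end{scope}
\end{tikzpicture}
\caption{The closed walk in Lemma~\ref{lem:hexagon} and its image. Each arrow recolors a whole set, one vertex at a time.}\label{fig:hexagon}
\end{figure}

\begin{lemma}\label{lem:palette}
Let $\alpha$ be a link coloring, let $H$ be a component of $G$, and put $H'=\phi_\alpha(H)$. There is a set $\Pal\subseteq[k']$ of $k$ colors with the following property. For every $x\in V(H')$ and $p\in\Pal$, some coloring $\beta$ that is $V(H)$-reachable from $\alpha$ satisfies $\beta'(x)=p$ and $\beta'=\alpha'$ outside $H'$.
\end{lemma}

\begin{proof}
Since $H'\cong H$, the coloring $\alpha'$ uses at least $\chi(H)$ colors on $H'$. Let $\Pal$ consist of $\chi(H)$ of these colors, together with the partners of the $k-\chi(H)$ colors that are free on $H$. The partners are distinct and unused on $H'$, so $|\Pal|=k$.

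Write $x=\phi_\alpha(v)$. If $p$ is the partner of $c$, take $\beta=\alpha[v\to c]$. If $p=\alpha'(x)$, take $\beta=\alpha$. Otherwise, $p=\alpha'(\phi_\alpha(u))$ for a vertex $u\ne v$ of $H$. The connected graph $H$ then has at least two color classes, so by Lemma~\ref{lem:hexagon}, $\alpha'$ is constant on the image of each class. Since $p\ne\alpha'(x)$, the vertices $u$ and $v$ lie in distinct classes $A$ and $B$, and Lemma~\ref{lem:hexagon} supplies $\beta$.
\end{proof}

\subsection{Recoloring the copies accounts for every coloring of \texorpdfstring{$G'$}{G'}}\label{sub:count}

It remains to combine the components and count.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an isomorphism as in Hypothesis~\ref{hyp} and a link coloring $\alpha$. Let $H_1,\dots,H_d$ be the components of $G$. Each has a free color, so the injection $\phi_\alpha$ is defined on all of $V(G)$. By Lemma~\ref{lem:copy}, the graphs $H'_i=\phi_\alpha(H_i)\cong H_i$ are vertex-disjoint induced subgraphs of $G'$. Let $L$ be the set of remaining vertices of $G'$, and let $\Pal_i$ be the palette that Lemma~\ref{lem:palette} gives for $H_i$. For an edge $xy$ of $G'$ with $x\in V(H'_i)$, we claim:
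\begin{enumerate}[label=(\roman*)]
\item\label{item:outside} if $y\in L$, then $\alpha'(y)\notin\Pal_i$;
\item\label{item:between} if $y\in V(H'_j)$ with $j\ne i$, then $\Pal_i\cap\Pal_j=\emptyset$.
\end{enumerate}
If \ref{item:outside} failed, Lemma~\ref{lem:palette} with $p=\alpha'(y)$ would give a coloring $\beta'$ with $\beta'(x)=\beta'(y)$. If \ref{item:between} failed, take $p\in\Pal_i\cap\Pal_j$, and let $\beta$ and $\gamma$ be given by Lemma~\ref{lem:palette} for $(x,p)$ and $(y,p)$. By Lemma~\ref{lem:add} with $X=V(H_i)$ and $Y=V(H_j)$, the function $\beta'+\gamma'-\alpha'$ would be a coloring of $G'$, yet it equals $p$ at both $x$ and $y$. This proves the claim.

Now color each $H'_i$ properly from $\Pal_i$ in any way, and keep $\alpha'$ on $L$. By \ref{item:outside} and \ref{item:between}, the result is a proper coloring of $G'$. The number of colorings obtained is
\[
\prod_{i=1}^d\pi_{H_i}(k)=\pi_G(k)=\pi_{G'}(k'),
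\]
where the last equality holds because the two coloring graphs have the same order. Hence \emph{every} $k'$-coloring of $G'$ takes values in $\Pal_i$ on each $H'_i$ and agrees with $\alpha'$ on $L$.

On the other hand, by permuting the colors of $\alpha'$ we can give any chosen vertex of $G'$ any chosen color in $[k']$. Therefore $\Pal_i=[k']$ for all $i$, which gives $k'=k$. Since $k\ge2$, no vertex has the same color in every coloring, so $L=\emptyset$. Finally, the palettes all coincide, so \ref{item:between} rules out edges between distinct subgraphs $H'_i$. Thus $G'$ is the disjoint union of $H'_1,\dots,H'_d$, and $G'\cong G$.
\end{proof}

\begin{remark}
Before the final count, the isomorphism is used only on the connected component of $\C_k(G)$ that contains $\alpha$. The proof therefore gives slightly more. If $k>\chi(G)$ and a component of $\C_k(G)$ containing a link coloring is isomorphic to a component of $\C_{k'}(G')$, then $\pi_{G'}(k')\ge\pi_G(k)$, with equality only when $G'\cong G$ and $k'=k$. The inequality can be strict: if $G'$ is the disjoint union of $G$ and $K_k$, then $\C_k(G')$ consists of $k!$ copies of $\C_k(G)$.
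\end{remark}

\end{document}
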